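\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\sol}{\mathrm{sol}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
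\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Potential semistability on curves via solvable connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diao, Moon and Yao proved that a de Rham $\Z_p$-local system $\LL$ on a
smooth projective curve over a $p$-adic field becomes semistable on a finite
cover. We give a short proof which works with the connection $D_{\dR}(\LL)$
and uses no relative $(\varphi,\Gamma)$-modules. It rests on a criterion: at
a point of type II, $\LL$ becomes semistable over a finite extension of the
base field exactly when this connection is solvable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}

Fix a prime $p$ and a complete discretely valued field $K$ of characteristic
$0$ whose residue field $k$ is perfect of characteristic $p$. This article
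gives a new proof of the following theorem.

\begin{mainthm}[{\cite[Theorem 1]{DMY}}]\label{thm:main}
Let $\LL$ be a de Rham \'etale $\Z_p$-local system on a smooth projective
curve $X$ over $K$. There are a finite extension $K'/K$, a smooth projective
curve $X'$ with semistable reduction over $\mO_{K'}$, and a finite cover
$f\colon X'\to X_{K'}$ such that $f^*\LL$ is semistable.
\end{mainthm}

With a point in place of $X$, this is Berger's theorem \cite{Berger}. The two
existing proofs \cite{DMY,Du} carry Berger's method over to families. They
build from $\LL$ a differential module with Frobenius structure in one
arithmetic and one geometric variable, and then prove a monodromy theorem
for that module. We work instead with the ordinary differential equation
$D_{\dR}(\LL)$, which is part of the definition of a de Rham local system.

\subsection{$p$-adic local systems}\label{ss:locsys}

That $\LL$ is \emph{de Rham} means that there are a filtered vector bundle
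with connection $M=D_{\dR}(\LL)$ on $X$ and a filtered horizontal isomorphism
\begin{equation}\label{eq:dR}
\widehat{\LL}\otimes\mO\mathbb B_{\dR}\cong
M\otimes_{\mO_X}\mO\mathbb B_{\dR}
\end{equation}
on the pro-\'etale site \cite[Definition 8.3]{Scholze}. By GAGA, $M$ is
algebraic. A local system on the generic fiber of a semistable formal scheme
$\mathfrak X$ is \emph{semistable} if it is associated with a log
$F$-isocrystal on the special fiber; see \cite[Definition 4.4]{GY} or
\cite[Definition 3.39, Remark 3.40]{DLMS}. Each generic point of the special
fiber gives a \emph{Shilov point} of the generic fiber, whose completed
residue field is discretely valued.

We use two theorems of $p$-adic Hodge theory.

\begin{mainthm}[{\cite[Corollary 1.2]{Morita},
\cite[Main Theorem]{Ohkubo}}]\label{thm:MO}
Let $L$ be a complete discretely valued field of mixed characteristic
$(0,p)$ whose residue field has a finite $p$-basis. Every de Rham
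representation of $\Gal_L$ becomes semistable over a finite extension of $L$.
\end{mainthm}

\begin{mainthm}[{Purity, \cite[Theorem 1.1]{DLMS}}]\label{thm:purity}
A $\Z_p$-local system on the generic fiber of a semistable formal scheme is
semistable if and only if its Galois representation at every Shilov point is
semistable.
\end{mainthm}

We also use that semistability is preserved by pullback along morphisms of
semistable formal schemes and along finite extensions of fields $L$ as in
Theorem~\ref{thm:MO}. This is the functoriality of $F$-crystals; see
\cite[Theorems 1.7 and 1.8]{DLMS}.

\subsection{Related results}

The problem was posed by Liu and Zhu \cite[Remark 1.4]{LZ}, and Shimizu
\cite{Shimizu} solved it near classical points. An approach through
differential modules in families was proposed by Kedlaya
\cite[\S3.2]{KedFam}. The first proof of Theorem~\ref{thm:main}, by Diao,
Moon and Yao \cite{DMY}, depends on a theory of imperfect relative period
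rings developed in a companion paper. It also uses the monodromy theorem for
fake annuli, the $p$-adic Fuchs theorem in several variables, Shimizu's
theorem, and the pointwise criterion of Guo and Yang \cite{GY}. Du \cite{Du}
then proved the local form of the theorem in every dimension, by extending
Kedlaya's semistable reduction theorem for $F$-isocrystals to modules on
relative annuli.

Our argument is limited to curves, and it needs none of these tools. Its
inputs are Theorems~\ref{thm:MO} and~\ref{thm:purity} and the results on
ordinary $p$-adic differential equations collected in Theorem~\ref{thm:Ked}.
Apart from basic facts on radii of convergence, the only one of these that
is not already used in \cite{DMY} is Theorem~\ref{thm:Ked}(3), Kedlaya's
local monodromy theorem without Frobenius structure.

\subsection{Reduction of Theorem~\ref{thm:main} to a statement on connections}

A connection is \emph{solvable} at a type II point $y$ of the Berkovich curve
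if it is trivial on the generic residue disk at $y$. It has \emph{bounded
monodromy} if each such $y$ has a preimage in some finite cover at which it
is solvable, and the resulting monodromy groups on the generic disks have
bounded order. See \S\ref{ss:solvable} for the precise definitions.

\begin{mainthm}\label{thm:hodge}
Let $\LL$ be as in Theorem~\ref{thm:main}, and let $M=D_{\dR}(\LL)$.
\begin{enumerate}
\item $M$ is solvable at a type II point $y$ if and only if $\LL$ becomes
semistable at $y$ after a finite extension of $K$.
\item $M$ has bounded monodromy.
\end{enumerate}
\end{mainthm}

This follows from Theorem~\ref{thm:MO} and Taylor's formula
(\S\ref{sec:galois}). The next statement no longer involves a local system.

\begin{mainthm}\label{thm:ode}
A connection on $X$ with bounded monodromy becomes solvable at all type II
points after pullback to a finite cover.
\end{mainthm}

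Given these two theorems, we take a semistable model of the cover and
enlarge $K$ until $\LL$ is semistable at its finitely many Shilov points.
This thickens the nodes of the model. A Kummer cover makes them thin again,
and purity applies (\S\ref{sec:proof}).

\subsection{Points of type II, III and IV}

By compactness, Theorem~\ref{thm:ode} is a local statement. At a type II
point it follows from Theorem~\ref{thm:Ked}(3). Points of type III and IV
are handled by one observation: a finite group of bounded order is determined
by its invariant tensors of bounded degree. At a type IV point this shows
that the differential Galois group is finite. At a type III point it reduces
us to a connection with a solvable tensor power, which we treat by Frobenius
descent.

Several ideas are borrowed. From \cite{DMY} come the division by types of
points followed by compactness, the use of Theorems~\ref{thm:MO}
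and~\ref{thm:purity} at type II points, and the study of $D_{\dR}(\LL)$ at
type IV points through Theorem~\ref{thm:Ked}(2). The Taylor series in
\S\ref{sec:galois} are those of the usual proof that an $F$-isocrystal does
not depend on a lifting, and the bound there is Minkowski's argument. Radii
of convergence were related to subgroups of differential Galois groups by
Andr\'e \cite{Andre} and Kedlaya \cite{KedCurves}. The descent in
\S\ref{ss:descent} is a twisted form of the Frobenius antecedent of Christol
and Dwork \cite{CD}, and it is close in spirit to Kedlaya's treatment of
modules of cyclic type \cite[Chapter 22]{KedBook}.

\subsection{Notation and convention}

\begin{itemize}
\item $\varpi$ is a uniformizer of $K$, $K_0=W(k)[1/p]$, and $C$ is the
completion of $\overline K$. We normalize $|p|=p^{-1}$.
\item Until \S\ref{sec:proof}, $X$ is geometrically connected. A
\emph{point} of $X$ is a point of the Berkovich space $X_C^{\an}$. Its local
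ring is $\mO_\xi$ and its completed residue field is $\sH(\xi)$.
\item A \emph{cover} is a finite surjective map $X'\to X_{\overline K}$ of
smooth projective connected curves over $\overline K$.
\item A \emph{connection} is a vector bundle with connection, and $H^0$
denotes horizontal sections. Pullbacks keep the same name. We write
$\nabla_S$ for the action of $d/dS$, and bases are row vectors.
\item $\Omega$ denotes a complete algebraically closed extension of $C$. If
it contains $\sH(\xi)$, then $\xi_\Omega$ is the resulting $\Omega$-valued
point.
\end{itemize}

\section{Preliminaries on $p$-adic differential equations}

This section defines solvability and states the results on radii of
convergence that we need.

\subsection{Points on smooth curves}\label{ss:points}

We use the following standard facts; see \cite[\S2.2]{BerkInt} and
\cite[\S\S2.3--2.4]{BerkEt}. A point of type I or IV has a basis of
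neighborhoods consisting of disks. A point of type III has a basis of
neighborhoods consisting of annuli whose skeleton contains it. A point $y$
of type II is the Shilov point of an affinoid $U$ with smooth connected
reduction, and $U\smallsetminus\{y\}$ is the union of the residue disks of
$U$. Adding to $U$ a thin open annulus in each of the finitely many
remaining branches at $y$ gives a neighborhood of $y$.

Covers induce open maps. If $\xi$ is not of type I, then $\mO_\xi$ is a
henselian valued field in which $\overline K(X)$ is dense. By Krasner's
lemma, every finite extension of $\mO_\xi$ is therefore $\mO_{\xi'}$ for a
point $\xi'$ of a cover.

\subsection{Solvable connections}\label{ss:solvable}

Let $y$ be of type II and let $U$ be as above. A \emph{coordinate} at $y$ is
a rational function $S$ with $|S(y)|=1$ whose reduction is a separating
element for the residue field of $\sH(y)$ over $\bar k$. After shrinking
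$U$, it is an \'etale coordinate on the reduction of $U$. The \emph{generic
disk} $\D_y$ is the residue disk of $y_\Omega$ in $U_\Omega$. The function
$Z=S-S(y_\Omega)$ identifies it with the open unit disk. Its $\Omega$-points
are the isometric $C$-embeddings $\sH(y)\to\Omega$ that agree with
$y_\Omega$ on residue fields. In particular it does not depend on $U$ or $S$.

Let $E$ be a connection near $y$ with basis $e$, and write
$\nabla_S^je=eG_j$. Its \emph{Taylor matrix} is
\[
Y(Z)=\sum_{j\ge0}\frac{G_j}{j!}Z^j .
\]
With the $G_j$ evaluated at $y_\Omega$, the formal horizontal basis equal to
$e$ at $y_\Omega$ is $eY(Z)^{-1}$.

\begin{definition}
$E$ is \emph{solvable at $y$} if it is trivial on $\D_y$. Equivalently,
$|G_j/j!|_y\,\eta^j\to0$ for all $\eta<1$; the coefficients of $Y^{-1}$ then
satisfy the same condition. $E$ is \emph{solvable on} a set if it is
solvable at every type II point of that set.
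\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Solvability at $y$ is stable under sums, tensor products, duals and
subquotients.
\item If a point $y'$ of a cover lies over $y$, then $\D_{y'}$ maps to
$\D_y$, so solvability is stable under pullback. If $\sH(y')/\sH(y)$ is
Galois, then $\D_{y'}\to\D_y$ is a finite \'etale Galois cover whose group is
the inertia group.
\item Let $E$ be free on $U$, where $U$ is an affinoid as above or a closed
annulus with coordinate $T$ and radii in $p^\Q$. If $E$ is solvable at the
Shilov points of $U$, it is solvable on $U$. In the case of an annulus, it
is trivial on the disk $|T-a|<|a|$ for every $a\in U(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because trivial connections on a disk are stable under these
operations. Part (2) follows from the description of $\Omega$-points: the
preimage of $\D_y$ is a disjoint union of generic disks, finite \'etale over
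$\D_y$, and inertia acts simply transitively on the fibers of
$\D_{y'}\to\D_y$. Part (3) is Dwork's transfer principle. Apply the maximum
principle to $G_j$, respectively to $T^jG_j$, to see that the Taylor matrix
converges on every residue disk, respectively on every disk $|T-a|<|a|$.
Each generic disk lies in one of these.
\end{proof}

\begin{definition}\label{def:bounded}
A connection $M$ on $X$ has \emph{bounded monodromy} if there is an integer
$N$ with the following property. Above each type II point $y$ there is a
point $y'$ of a cover such that $\sH(y')/\sH(y)$ is Galois, $M$ is solvable
at $y'$, and the inertia group acts on $H^0(\D_{y'},M)$ through a $p$-group
$P_y$ of order at most $N$.
\end{definition}

In this situation we identify $H^0(\D_{y'},M)$ with the fiber $M_{y_\Omega}$.
By Lemma~\ref{lem:basic}(2), evaluation at $y_\Omega$ gives
\begin{equation}\label{eq:invariants}
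H^0(\D_y,M^{\otimes i})=(M_{y_\Omega}^{\otimes i})^{P_y}
\qquad\text{for all } i\ge 1.
\end{equation}

\subsection{Radii of convergence}

Let $E$ be a connection of rank $d$ on a disk or annulus $U$ over $C$ with
coordinate $T$. For $x\in U$, let $s_i(x)$ be the supremum of the radii of
the open disks around $x_\Omega$ in $U_\Omega$ on which $E$ has $d-i+1$
independent horizontal sections. Thus $s_1\le\dots\le s_d$. Let $x_\rho$ be
the Gauss point of radius $\rho$ centered at $0$.

The series with coefficients in $\mO_C$ that converge on some annulus
$\epsilon<|T|<1$ form a henselian local ring $\mathcal R^{\mathrm{int}}$ with
residue field $\bar k(\!(T)\!)$. A finite separable extension of
$\bar k(\!(T)\!)$ lifts uniquely to a finite \'etale
$\mathcal R^{\mathrm{int}}$-algebra. For $\epsilon$ close to $1$, it thus
defines a finite \'etale cover of $\epsilon<|T|<1$, which is again an annulus
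\cite[\S1.4]{KedFam}.

\begin{theorem}[Kedlaya]\label{thm:Ked}
\begin{enumerate}
\item Let $U$ be an open annulus. Each $\log_ps_i(x_\rho)$ is a continuous
piecewise affine function of $\log_p\rho$, with rational slopes and with
rational values at rational arguments. Suppose that all these functions are
affine, and that for some $i$ we have $s_i(x_\rho)<s_{i+1}(x_\rho)$ for all
$\rho$. Then $E$ is the direct sum of two connections whose radii at each
$x_\rho$ are $s_1,\dots,s_i$ and $s_{i+1},\dots,s_d$.
\item Let $U$ be a closed disk. The functions $s_i$ are constant in a
neighborhood of each type IV point.
\item Let $U=\{\epsilon<|T|<1\}$, and suppose that $s_1(x_\rho)\to1$ as
$\rho\to1$. There is a finite separable extension of $\bar k(\!(T)\!)$ such
that, after increasing $\epsilon$, the pullback of $E$ to the associated
annulus satisfies $s_1(x_\rho)=\rho$ for all $\rho$.
\end{enumerate}
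\end{theorem}

For (1), see \cite[\S10.7 and Theorems 11.3.2, 11.9.2, 12.5.2]{KedBook}. Part
(2) is \cite[Lemma 4.5.14]{KedCurves}, with the corrigendum \cite{KS}. Part
(3) is \cite[Theorem 22.1.4]{KedBook}. We use (1) and (2) only through the
following consequence.

\begin{corollary}\label{cor:solpart}
Let $E$ be a connection near a point $\xi$ of type III or IV. There are an
open annulus or disk $U\ni\xi$, a type II point $y\in U$, and a
subconnection $E^{\sol}\subset E|_U$, solvable on $U$, such that
\[
H^0(\D_y,E^{\sol})=H^0(\D_y,E).
\]
If $\xi$ has type IV, then $E^{\sol}$ can be taken trivial.
\end{corollary}

\begin{proof}
Let $\xi=x_{\rho_0}$ have type III. The affine pieces in
Theorem~\ref{thm:Ked}(1) have rational coefficients, so breaks occur only at
$\rho\in p^\Q$. Hence the functions are affine on a thin annulus $U$ around
$\xi$. Since $s_i(x_\rho)\le\rho$, for each $i$ equality holds on $U$ either
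for all $\rho$ or for none. Take for $E^{\sol}$ the summand where equality
holds, and for $y$ any type II point of the skeleton. Then $E^{\sol}$ is
solvable on $U$ by Lemma~\ref{lem:basic}(3), and the other summand has no
nonzero horizontal section on $\D_y$.

Let $\xi$ have type IV. Choose a disk $|T-a|\le\rho$ containing $\xi$, with
$a\in C$ and $\rho\in p^\Q$, such that the $s_i$ are constant on a strictly
larger disk and all differ from $\rho$. Let $y$ be its Gauss point, and let
$d_0$ be the number of $i$ with $s_i>\rho$. The values $s_i(a)$ give $d_0$
independent horizontal sections on a slightly larger open disk $U$. Let
$E^{\sol}$ be their span. The values $s_i(y)$ give
$\dim H^0(\D_y,E)=d_0$.
\end{proof}

\section{Solvability and Galois representations}\label{sec:galois}

In this section we prove Theorem~\ref{thm:hodge}. Let $n$ be the rank of
$\LL$.

\subsection{Period rings at a type II point}

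Let $y$ be a type II point and let $L$ be the closure of $K(X)$ in $\sH(y)$.
It is a complete discretely valued field whose residue field $\ell$ is a
function field in one variable over $k$. Let $V$ be the
$\Q_p$-representation of $\Gal_L$ given by $\LL$. We say that $\LL$ is
semistable at $y$ if $V$ is semistable.

Call $y$ \emph{split} if $\varpi$ is a uniformizer of $L$ and $k$ is
algebraically closed in $\ell$. Then $\sH(y)=L\widehat\otimes_KC$, and $y$
stays split when $K$ is enlarged. By the semistable reduction theorem for
curves, $y$ is split after a finite extension of $K$.

Assume that $y$ is split. Choose a coordinate $S\in K(X)$ at $y$, and let
$L_0$ be the maximal unramified extension of $\widehat{K_0(S)}$ in $L$. Then
$L=K\otimes_{K_0}L_0$. Let $A_{\inf}$, $A_{\crys}$,
$B_{\crys}^+=A_{\crys}[1/p]$, $B_{\st}$ and $B_{\dR}$ be Fontaine's rings for
the completed algebraic closure $C_L$ of $L$. A subscript $K$ denotes
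$\otimes_{W(k)}\mO_K$. With $z=S-[S^\flat]$, the period rings of $L$ are
\[
\mO A_{\crys}=A_{\crys}[z^j/j!:j\ge1]^\wedge_p,\qquad
\mO B_{\st}=\mO A_{\crys}\bigl[1/t,\log[p^\flat]\bigr],\qquad
\mO B_{\dR}=B_{\dR}^+[\![z]\!][1/t].
\]
We recall their basic properties from \cite{Brinon} and \cite[\S3]{Ohkubo}.
\begin{itemize}
\item $\mO B_{\dR}$ has invariants $L$, and its $B_{\dR}$-linear derivation
$d/dz$ extends $d/dS$. The ring $\mO B_{\dR}^+=B_{\dR}^+[\![z]\!]$ and its
connection do not depend on $S$, and do not change when $L$ is replaced by a
finite extension.
\item $\mO B_{\st}$ is an $L_0$-algebra with a horizontal Frobenius such that
$\varphi(S)=S^p$. The map $\mO B_{\st,K}\to\mO B_{\dR}$ is injective.
\item $V$ is semistable if and only if
$D_{\st}=(V\otimes\mO B_{\st})^{\Gal_L}$ has dimension $n$ over $L_0$. In
that case a basis of $D_{\st}$ is a basis of $V\otimes\mO B_{\st}$.
\end{itemize}
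Restricting \eqref{eq:dR} shows that $V$ is de Rham, with
$(V\otimes\mO B_{\dR})^{\Gal_L}=M_L$ as a connection. Let $e$ be a basis of
$M$ over $K(X)$. Since
$K\otimes_{K_0}D_{\st}=M_L\cap(V\otimes\mO B_{\st,K})$, we have
\begin{equation}\label{eq:criterion}
V\text{ is semistable}\iff e\subset V\otimes\mO B_{\st,K}.
\end{equation}

\subsection{Taylor's formula}

A \emph{retraction} is a homomorphism of $B_{\dR}^+$-algebras
$\mO B_{\dR}^+\to B_{\dR}^+$, extended by inverting $t$. It substitutes for
$z$ an element of $\ker\theta$. The \emph{retraction attached to $S$} is the
map $r\colon z\mapsto0$. It sends $\mO B_{\st}$ to $B_{\st}$. Since
$\mO_{L_0}$ is $p$-adically formally \'etale over $W(k)[S]$ and
$r(S)=[S^\flat]$, it sends $\mO_{L_0}$ into $A_{\inf}$. Hence
\begin{equation}\label{eq:integral}
r(\mO_L)\subset A_{\inf,K}.
\end{equation}
Let $Y$ be the Taylor matrix of $e$, and let $Y^r$ be obtained by applying
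$r$ to its coefficients. Expand $e\subset V\otimes\mO B_{\dR}$ in powers of
$z$, and then apply an arbitrary retraction $r'$. This gives
\begin{equation}\label{eq:taylor}
e=r(e)\,Y^r(z),\qquad r'(e)=r(e)\,Y^r\bigl(r'(S)-r(S)\bigr).
\end{equation}

\begin{lemma}\label{lem:converge}
Suppose that $M$ is solvable at $y$, and let
$\delta\in A_{\inf,K}\cap\ker\theta$. Then $Y^r(z)$ and $Y^r(\delta)$
converge $p$-adically to invertible matrices over $\mO A_{\crys,K}[1/p]$ and
$B_{\crys,K}^+$ respectively.
\end{lemma}

\begin{proof}
We have $z^p\in p\,\mO A_{\crys}$. The image of $\delta$ in
$A_{\inf,K}/(\varpi,[p^\flat])=\mO_{C_L}/p$ vanishes in $\mO_{C_L}/\varpi$,
so it is nilpotent. As $[p^\flat]^p\in pA_{\crys}$, some power of $\delta$
lies in $pA_{\crys,K}$. By solvability and \eqref{eq:integral}, the $j$-th
coefficients of $Y^r$ and of its inverse have entries in
$p^{-o(j)}A_{\inf,K}$. So all the series converge. The $p$-adic sums agree
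with the sums in $\mO B_{\dR}^+$, since the maps to its quotients by powers
of the maximal ideal are continuous.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hodge}}

\emph{Step 1: semistable implies solvable.} Suppose that $V$ is semistable.
After enlarging $K$ we may assume that $y$ is split. Then
$M_L=K\otimes_{K_0}D_{\st}$, and Frobenius gives a horizontal isomorphism
$\varphi^*D_{\st}\cong D_{\st}$. We apply Dwork's trick. Let $R\in(0,1]$ be
the radius of convergence, truncated at $1$, of a Taylor matrix $Y_0$ of
$D_{\st}$. It does not depend on the basis. A Taylor matrix of
$\varphi^*D_{\st}$ is $Y_0^\varphi((S+Z)^p-S^p)$, and
$|(S+Z)^p-S^p|\le\max(|Z|^p,|pZ|)$ for $|Z|<1$. Hence
$R\ge\min(R^{1/p},pR)$, which forces $R=1$.

\medskip
For the other two steps, let $y$ be any type II point. By
Theorem~\ref{thm:MO}, $V$ is semistable over a finite Galois extension
$L'/L$. By Krasner's lemma, $L'$ is the field attached to a point $y'$ of a
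curve finite over $X$. Enlarge $K$ so that the component containing $y'$ is
geometrically connected and both $y$ and $y'$ are split. By Step 1, $M$ is
solvable at $y'$.

\medskip
\emph{Step 2: solvable implies semistable.} Suppose that $M$ is solvable at
$y$. Let $r$ be attached to a coordinate $S$ at $y$, and let $r'$ be attached
to a coordinate at $y'$. By \eqref{eq:criterion} for $L'$, we have
$r'(e)\subset V\otimes B_{\st,K}$. By \eqref{eq:integral} for $L$ and $L'$,
we have $r'(S)-r(S)\in A_{\inf,K}$. Lemma~\ref{lem:converge} and the second
formula in \eqref{eq:taylor} now give $r(e)\subset V\otimes B_{\st,K}$. The
first formula then gives $e\subset V\otimes\mO B_{\st,K}$. So $V$ is
semistable over $L$, and (1) is proved.

\medskip
\emph{Step 3: the bound.} In this step $S$ is a coordinate at $y'$, and $r$
and $Y$ are formed with it. The basis $e$ is still defined over $K(X)$. Let
$I$ be the inertia subgroup of $\Gal(L'/L)=\Gal(\sH(y')/\sH(y))$. It is a
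$p$-group, because $L$ and $L'$ have a common uniformizer. For $\sigma\in I$
put
\[
Y_\sigma=Y(\sigma S-S)\in\GL_n(L').
\]
The automorphism $\sigma$ of $\D_{y'}$ fixes $e$ and moves $y'_\Omega$ to the
point $Z=\sigma S-S$. So it acts on the horizontal basis $eY^{-1}$ by the
matrix $Y_\sigma^{-1}$. We claim that $Y_\sigma$ has order at most $2n$.

Lift $\sigma^{-1}$ to an element $g$ of the inertia subgroup of $\Gal_L$.
Since $g$ fixes $e$, formula \eqref{eq:taylor} for the retraction $grg^{-1}$
reads
\[
g(r(e))=r(e)B,\qquad B=Y^r\bigl(g(r(\sigma S))-r(S)\bigr).
\]
Here $B\in\GL_n(B_{\crys,K}^+)$ by Lemma~\ref{lem:converge}. Let $eQ$, with
$Q\in\GL_n(L')$, be a basis of the module $D_{\st}$ of $V|_{\Gal_{L'}}$. Then
$r(eQ)$ is a basis of $V\otimes B_{\st}$, and the matrix of $g$ in this basis
is
\[
B'=r(Q)^{-1}\,B\,g(r(Q)).
\]
Its entries lie in $B_{\st}\cap B_{\crys,K}^+=B_{\crys}^+$, the intersection
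being taken in $B_{\st,K}$.

The reduction map $\mO_{C_L}^\flat\to\bar\ell$ induces a continuous
homomorphism $\nu\colon B_{\crys}^+\to W(\bar\ell)[1/p]$, which we extend
$K$-linearly. We have $\nu g=\nu$, and $\iota=\nu r$ is a continuous
embedding of the field $L'$. Thus $\nu(B)=\iota(Y_\sigma)$, and
\[
\iota(Q^{-1}Y_\sigma Q)=\nu(B')\in\GL_n\bigl(W(\bar\ell)[1/p]\bigr).
\]
The $p$-power cyclotomic polynomials are irreducible over
$W(\bar\ell)[1/p]$. So if $Y_\sigma$ has order $p^a>1$, then
$p^{a-1}(p-1)\le n$, which proves the claim.

A finite $p$-subgroup of $\GL_n(\Omega)$ is monomial in a suitable basis, so
it has a diagonal subgroup of index at most $n!$. By the claim, the image of
$I$ has order at most $N=n!\,(2n)^n$. This proves (2). \qed

\section{Around points of type I and II}\label{sec:II}

In this section and the next, $M$ is any connection on $X$ with bounded
monodromy. Call a subset of $X_C^{\an}$ \emph{good} if $M$ is solvable on its
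preimage in some cover. We prove the following local statement.

\begin{theorem}\label{thm:local}
Every point $\xi$ of $X$ has a good neighborhood.
\end{theorem}

Finitely many covers are dominated by a single one, so a finite union of
good sets is good. As $X_C^{\an}$ is compact, Theorem~\ref{thm:local} implies
Theorem~\ref{thm:ode}.

The image in $X$ of a good subset of a cover $X'$ is good. Indeed, the
required cover of $X'$ can be taken Galois over $X$, and its Galois group
preserves solvability and is transitive on fibers. Since covers are open
maps, we may replace $(X,\xi)$ by a cover and one point above $\xi$ when
proving Theorem~\ref{thm:local}.

\subsection{Around type I points}

Formal solutions have positive radius of convergence, so $M$ is trivial near
$\xi$.

\subsection{Around type II points}

By Definition~\ref{def:bounded} we may assume that $M$ is solvable at $\xi$.
By Lemma~\ref{lem:basic}(3), it is solvable on an affinoid with smooth
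reduction and Shilov point $\xi$. It remains to find a good annulus in each
of the finitely many other branches at $\xi$. (These branches are the type V
points of \cite{DMY}.)

A branch corresponds to a point of the residue curve of $\xi$. Choose a
coordinate $T\in\overline K(X)$ at $\xi$ whose reduction is a uniformizer at
that point. Then $T$ identifies a thin annulus in the branch with
$\epsilon<|T|<1$, and $x_\rho\to\xi$ as $\rho\to1$. We put $x_1=\xi$. For
$\epsilon$ close to $1$, a basis of $M$ over the function field is a basis on
this annulus. The function
\[
\log\frac{\rho}{s_1(x_\rho)}
=\max\Bigl(0,\ \limsup_j\frac1j\log\bigl|T^jG_j/j!\bigr|_{x_\rho}\Bigr),
\]
with the right side taken as the definition at $\rho=1$, is convex in
$\log\rho$ for $\epsilon<\rho\le1$. It is nonnegative and vanishes at
$\rho=1$. So it tends to $0$ as $\rho\to1$, and Theorem~\ref{thm:Ked}(3)
applies.

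By Krasner's lemma, the extension of $\bar k(\!(T)\!)$ given by that theorem
is defined by a monic polynomial with coefficients in $\bar k[T]$. Lift it to
a monic polynomial $Q$ with coefficients in $\mO_{\overline K}[T]$. The
associated cover of the annulus is obtained by adjoining a root of $Q$, and
$M$ is solvable on it by Lemma~\ref{lem:basic}(3). Adjoining a root of $Q$ to
$\overline K(X)$ therefore shows that the annulus is good for $\epsilon$
close to $1$. This proves Theorem~\ref{thm:local} at $\xi$.

\section{Around points of type III and IV}

We now prove Theorem~\ref{thm:local} at a point $\xi$ of type III or IV. The
field $\mO_\xi$ is a differential field with constants $C$, so
Picard--Vessiot theory applies \cite[Chapters 1--2]{vdPS}. Differential
modules over $\mO_\xi$, and maps between them, extend to neighborhoods of
$\xi$. Let $G$ be the differential Galois group of $M$ over $\mO_\xi$. With
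$N$ as in Definition~\ref{def:bounded}, put
\[
E=\bigoplus_{i=1}^NM^{\otimes i},
\]
and choose $U$, $y$ and $E^{\sol}$ as in Corollary~\ref{cor:solpart}.

\subsection{A finiteness statement}

\begin{proposition}\label{prop:finite}
The kernel $P$ of the action of $G$ on the solution space of $E^{\sol}$ is a
finite $p$-group.
\end{proposition}

\begin{proof}
Over the field $\Frac\mO(U)$, let $H\subset\GL(M)$ be the algebraic subgroup
that fixes $E^{\sol}$ pointwise. This field embeds in $\mO_\xi$, and hence in
a Picard--Vessiot field of $M$, over which $P$ becomes a subgroup of $H$. It
also embeds in $\Omega$ through $y_\Omega$. So it suffices to show that
$H(\Omega)\subset P_y$.

Since $E^{\sol}$ is trivial on $\D_y$, its fiber at $y_\Omega$ is
$H^0(\D_y,E^{\sol})=H^0(\D_y,E)$. By \eqref{eq:invariants}, each
$h\in H(\Omega)$ therefore fixes all $P_y$-invariant tensors of degree at
most $N$. We conclude by a classical argument of E.~Noether. For
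$v\in M_{y_\Omega}$, the element $h$ fixes the coefficients of
\[
\prod_{\sigma\in P_y}(Z-\sigma v)\in\Sym(M_{y_\Omega})[Z],
\]
so $hv\in P_yv$. Thus $M_{y_\Omega}$ is the union of the finitely many
subspaces $\ker(h-\sigma)$. One of them is the whole space, so $h\in P_y$.
\end{proof}

\subsection{Around type IV points}

Here $E^{\sol}$ is trivial, so $G=P$ is finite. The Picard--Vessiot field is
then a finite extension of $\mO_\xi$. By \S\ref{ss:points}, $M$ is trivial
near a point above $\xi$ in some cover. This proves Theorem~\ref{thm:local}
at $\xi$.

\subsection{Around type III points}

Let $q$ be a power of $p$. For a connection $(F,\nabla)$ and a unit $u$,
write $F(u)$ for $(F,\nabla-\frac1q\frac{du}{u})$. It is isomorphic to $F$
whenever $u$ is a $q$-th power.

\begin{proposition}\label{prop:twist}
Let $A=\{\alpha\le|T|\le\beta\}$ and $A'=\{\alpha'\le|T|\le\beta'\}$ be
annuli over $C$, with $\alpha<\alpha'\le\beta'<\beta$ in $p^\Q$. Let $F$ be a
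connection on $A$ such that $F^{\otimes q}$ is solvable on $A$. Then $F(u)$
is solvable on $A'$ for some $u\in\mO(A)^\times$.
\end{proposition}

We first deduce Theorem~\ref{thm:local} at $\xi$. The fixed field of
$G^\circ$ is finite over $\mO_\xi$. Passing to the corresponding cover, we
may assume that $G$ is connected. The module $E^{\sol}$ is still solvable
near $\xi$, and $P$ is still a finite $p$-group. Being finite and normal, $P$
is now central. So near $\xi$ we have a decomposition
$M=\bigoplus_\chi M_\chi$ according to the characters of $P$.

Let $q=|P|$. The solution space of $M_\chi^{\otimes q}$ is a representation
of $G/P$, and that of $E^{\sol}$ is a faithful one. Hence
$M_\chi^{\otimes q}$ is a subquotient of a sum of tensor products of
$E^{\sol}$ and its dual. By Lemma~\ref{lem:basic}(1), it is solvable near
$\xi$. Proposition~\ref{prop:twist} gives $u_\chi\in\mO_\xi^\times$ such that
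$M_\chi(u_\chi)$ is solvable near $\xi$. After we adjoin $q$-th roots of the
$u_\chi$ to $\mO_\xi$, the connection $M$ is solvable near a point above
$\xi$, as required.

\subsection{Proof of Proposition~\ref{prop:twist}}\label{ss:descent}

The ring of functions on a closed disk or annulus is a principal ideal
domain, so the next lemma applies to it.

\begin{lemma}\label{lem:root}
Let $R$ be a principal ideal domain, and let $Y$ be a square matrix over a
field containing $R$. If $Y^{\otimes q}$ is an invertible matrix over $R$,
then $Y=\lambda Y'$ with $Y'$ invertible over $R$ and $\lambda^q\in R^\times$.
\end{lemma}

\begin{proof}
All monomials of degree $q$ in the entries of $Y$ lie in $R$. So the ratios
of nonzero entries lie in $\Frac R$, and $Y=\lambda Y'$ where $Y'$ has
coprime entries in $R$. Both $Y^{\otimes q}$ and $(Y')^{\otimes q}$ have
coprime entries, so $\lambda^q$ is a unit. Then $(Y')^{\otimes q}$ is
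invertible over $R$, and hence so is $Y'$.
\end{proof}

Let $\phi_h\colon A\to A_h$ be the map $T\mapsto T^{p^h}$ onto the annulus
with radii $\alpha^{p^h}$ and $\beta^{p^h}$.

\begin{lemma}\label{lem:descent}
If $F^{\otimes q}$ is solvable on $A$, there are a unit $u$ on $A$ and a
connection $F_1$ on $A_1$ such that $F(u)\cong\phi_1^*F_1$ and
$F_1^{\otimes q}$ is solvable on $A_1$.
\end{lemma}

\begin{proof}
The ring $R=\mO(A)$ is a Galois extension of $R_1=\mO(A_1)$, with group
generated by $\sigma\colon T\mapsto\zeta T$, where $\zeta$ is a primitive
$p$-th root of unity. The norm $\mathrm{Nm}\colon R^\times\to R_1^\times$ is
surjective. To see this, write a unit of $R_1$ as a Laurent polynomial in
$T^p$ times a unit so close to $1$ that it is a $p$-th power. Constants and
$p$-th powers are norms, and so is each factor
$T^p-a^p=\pm\mathrm{Nm}(T-a)$ with $a\notin A$.

By solvability, the series
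\[
\tau=\sum_{j\ge0}\frac{(\zeta T-T)^j}{j!}\nabla_T^j
\]
defines a $\sigma$-semilinear endomorphism of $F^{\otimes q}$. On each disk
$|T-a|<|a|$ it fixes a basis of horizontal sections. So $\tau^p=1$, and
$\tau$ commutes with $T\nabla_T$.

Choose a basis of $F$, with Taylor matrix $Y$. The matrix of $\tau$ is the
value of the series $Y(Z)^{\otimes q}$ at $Z=\zeta T-T$. The $q$-th tensor
powers of matrices form a Zariski closed set, so this value is a $q$-th
tensor power over an algebraic closure of $\Frac R$. By
Lemma~\ref{lem:root},
\[
\tau=c\,\gamma^{\otimes q}
\]
with $c\in R^\times$ and $\gamma$ a $\sigma$-semilinear automorphism of $F$.
From $\mathrm{Nm}(c)(\gamma^p)^{\otimes q}=1$ we see that $\gamma^p$ is a
scalar. It commutes with $\gamma$, so it lies in $R_1^\times$ and is a norm.
Rescaling $\gamma$, we may assume that $\gamma^p=1$, and then
$\mathrm{Nm}(c)=1$. As $R_1$ is principal, Hilbert's Theorem 90 gives
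$c=\sigma(u)/u$ with $u\in R^\times$.

Now $\gamma^{\otimes q}=u\tau u^{-1}$ commutes with $u(T\nabla_T)u^{-1}$,
which is the action of $T\,d/dT$ on $F(u)^{\otimes q}$. Let $\partial$ be the
action of $T\,d/dT$ on $F(u)$. The $R$-linear endomorphism
$\gamma\partial\gamma^{-1}-\partial$ of $F$ acts as zero on $F^{\otimes q}$
by the Leibniz rule, so it is zero. Hence $\gamma$ descends $F(u)$ to a
connection $F_1$ on $A_1$. Finally, the horizontal sections of
$F(u)^{\otimes q}$ on a disk $|T-a|<|a|$, with $a\in A(\Omega)$, are fixed by
$\gamma^{\otimes q}$. They descend to the image, which is the open disk of
radius $|a|^p$ around $a^p$. So $F_1^{\otimes q}$ is solvable on $A_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twist}]
Iterating Lemma~\ref{lem:descent}, we obtain units $u_i$ on $A_i$ and
connections $F_h$ on $A_h$, with $F_h^{\otimes q}$ solvable, such that
\[
F\Bigl(\prod_{i<h}\phi_i^*u_i\Bigr)\cong\phi_h^*F_h .
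\]

\emph{The twists stabilize on $A'$.} A unit on $A_i$ is a monomial times
$1+g_i$, where $g_i$ has no constant term and $|g_i|<1$ on $A_i$. On $A'$ we
have
\[
|\phi_i^*g_i|\le\max(\alpha/\alpha',\beta'/\beta)^{p^i}.
\]
So there is $h_0$ such that $\phi_i^*u_i$ is a $q$-th power on $A'$ for all
$i\ge h_0$. With $u=\prod_{i<h_0}\phi_i^*u_i$, we get
$F(u)\cong\phi_h^*F_h$ on $A'$ for all $h\ge h_0$.

\emph{The $F_h$ have a common radius of convergence.} Let $b\in A_h(\Omega)$,
and let $w$ be the coordinate of $A_h$ divided by $b$. Let $Y$ be a Taylor
matrix of $F_h$ at $b$. Then $Y^{\otimes q}$ is analytic and invertible on
the disk $|w-1|\le|p|$. By Lemma~\ref{lem:root}, $Y$ is an invertible
analytic matrix on this disk times $(1+g)^{1/q}$, where $1+g$ is a unit with
value $1$ at $b$. We have $|g|\le|w-1|/|p|$, and the binomial series
converges for $|g|<|pq|$. So $F_h$ is trivial on the disk $|w-1|<|p^2q|$.

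Now let $a\in A'(\Omega)$ and $\eta<1$. For large $h$, the map $\phi_h$ sends
the disk $|T/a-1|\le\eta$ into the disk $|w-1|<|p^2q|$ around $b=a^{p^h}$. So
$F(u)$ is trivial on $|T/a-1|\le\eta$. As $a$ and $\eta$ are arbitrary,
$F(u)$ is solvable on $A'$.
\end{proof}

Theorems~\ref{thm:local} and~\ref{thm:ode} are now proved.

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We will produce a cover that works over every sufficiently large finite
extension of $K$. So we may treat the geometric components of $X$ separately
and assume that $X$ is geometrically connected. By
Theorems~\ref{thm:hodge}(2) and~\ref{thm:ode}, after enlarging $K$ and
replacing $X$ by a cover, $D_{\dR}(\LL)$ is solvable at every type II point.

Enlarging $K$ again, choose a regular projective semistable model
$\mathcal X$ whose special fiber has smooth, geometrically irreducible
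components. It is covered by finitely many open sets $\mathcal U_i$ with
\'etale maps
\[
(a_i,b_i)\colon\mathcal U_i\to\Spec\mO_K[a,b]/(ab-\varpi).
\]
By Theorem~\ref{thm:hodge}(1), there is a finite extension $K_1/K$ over which
$\LL$ is semistable at the finitely many Shilov points of $\mathcal X$. Write
$\varpi=\varepsilon\varpi_1^m$, where $\varpi_1$ is a uniformizer of $K_1$
and $\varepsilon$ is a unit. Let $\mathcal V_i$ be the base change of
$\mathcal U_i$ along
\[
\mO_K[a,b]/(ab-\varpi)\to\mO_{K_1}[a',b']/(a'b'-\varpi_1),\qquad
a\mapsto(a')^m,\quad b\mapsto\varepsilon(b')^m .
\]
Then $\mathcal V_i$ is semistable over $\mO_{K_1}$ and finite over
$\mathcal U_i\otimes\mO_{K_1}$. Its Shilov points lie over those of
$\mathcal X$, so $\LL$ is semistable at them. By Theorem~\ref{thm:purity},
$\LL$ is semistable on the generic fiber of the $p$-adic completion of
$\mathcal V_i$.

Let $f\colon X'\to X_{\overline K}$ be a cover on which each rational
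function $a_i$ has an $m$-th root $a_i'$. Let $K'\supset K_1$ be any finite
extension over which these data are defined and $X'$ has a regular
semistable model $\mathcal X'$. Let $R$ be the local ring of $\mathcal X'$ at
a generic point of its special fiber. By properness, $f$ extends to a map
$\Spec R\to\mathcal X$, which lands in some $\mathcal U_i$. The functions
$a_i'$ and $b_i'=\varpi_1/a_i'$ have $m$-th powers $a_i$ and
$b_i/\varepsilon$, so they lie in the valuation ring $R$. They define a lift
$\Spec R\to\mathcal V_i$, which extends to an open subset of $\mathcal X'$.
By pullback, $f^*\LL$ is semistable on the generic fiber of the completion of
that open subset, and so at the Shilov point defined by $R$. This holds for
every Shilov point of $\mathcal X'$. By Theorem~\ref{thm:purity}, $f^*\LL$ is
semistable.
\end{proof}

\begin{remark}
The Kummer cover in the last step is needed. For odd $p$, the rank one local
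system defined by $\sqrt T$ on an annulus of positive width has a solvable
connection. Over any finite extension of $K$, it still fails to be semistable
at the classical points where $T$ has odd valuation.
\end{remark}

\end{document}
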